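\documentclass[reqno]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}

\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\hgt}{ht}
\newcommand{\dd}{\partial}
\newcommand{\N}{\mathbb N}
\newcommand{\LL}{\mathbf L}
\newcommand{\DD}{\mathcal D}
\newcommand{\VV}{\mathcal V}
\newcommand{\mm}{\mathfrak m}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\theenumi)}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{Remark}{Remark}

\begin{document}
\title[Nil restricted Lie algebras of oscillating growth]{Nil restricted Lie algebras of oscillating growth:\\ a short proof of Petrogradsky's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
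Petrogradsky showed that over every field of characteristic $p>0$ there are 3-generated restricted Lie algebras with a nil $p$-mapping whose growth oscillates between $N(\ln^{(q)}\!N)^{\kappa}$ and $\exp(N/(\ln N)^{\lambda})$, where $q\in\N$ and $\kappa>0$ are arbitrary and $\lambda=\log_2(p-\frac12)$. He named them Phoenix algebras.

We give a short self-contained proof of the full theorem, within the same class of algebras. No basis of any Lie algebra is computed. The quasi-linear lower bound comes from a chain of branching ideals, the fast lower bound from counting subsets, and both upper bounds from one dimension count. The parameters are chosen by a greedy rule.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Burnside type problems and self-similar Lie algebras}
Infinite finitely generated periodic groups and infinite dimensional finitely generated nil algebras go back to Golod~\cite{Golod}. Explicit periodic groups, defined by recursion, were found by Grigorchuk~\cite{Grig} and by Gupta and Sidki~\cite{GS}. For a restricted Lie algebra, the counterpart of periodicity is that the $p$-mapping is nil. Recursively defined examples with this property are due to Petrogradsky~\cite{Pe06} for $p=2$ and to Shestakov and Zelmanov~\cite{ShZe} for all $p$. Bartholdi~\cite{Bar} placed them in a general theory of self-similar and branched Lie algebras.

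\subsection{Oscillating growth}
Kassabov and Pak~\cite{KP} built groups whose growth moves back and forth between two distant subexponential functions. Petrogradsky~\cite{Pe20} obtained an analogue for nil restricted Lie algebras, in which the lower function is almost linear. This is Theorem~\ref{Tmain} below. His proof is long, and it takes the quasi-linear estimates from a separate paper~\cite{Clover}, which extends~\cite{Pe17} and rests on an explicit monomial basis.

Later, Greenfeld and Zelmanov~\cite{GZ} constructed nil Lie algebras, over countable fields of characteristic different from 2, whose growth is at most $N^{6+\epsilon}$ infinitely often and exceeds a prescribed subexponential function infinitely often. As they point out, their method cannot approach linear growth. Greenfeld~\cite{Gr} has realized every increasing polynomially bounded function, up to equivalence, as the growth of a Lie algebra, with no nil condition imposed. Neither result implies Theorem~\ref{Tmain}, and we know of no proof of it other than the original one.

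Our aim is a short proof of that theorem. It uses only the textbook facts recalled in the next section.

\section{Basic notions: restricted Lie algebras, growth, divided powers}

Throughout, $K$ is an arbitrary field of characteristic $p>0$, and $\ln^{(q)}$ is the $q$-fold iterated logarithm.

\subsection{Restricted Lie algebras and their growth}
All our restricted Lie algebras consist of linear operators, and the $p$-mapping is the $p$th power. So the $p$-mapping is nil exactly when all these operators are nilpotent. By Jacobson's formula~\cite[Ch.~V]{Jac}, $(x+y)^p-x^p-y^p$ is a linear combination of commutators in $x$ and $y$. It follows that a Lie algebra of operators is restricted as soon as it contains the $p$th powers of a spanning set. It also follows that the restricted Lie algebra $L=\Lie_p(X)$ generated by a set $X$ is spanned by the elements $[x_1,\dots,x_s]^{p^k}$, $x_i\in X$.

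For finite $X$, the \emph{growth function} $\gamma_L(N)$ is the dimension of the span of those elements with $sp^k\le N$. If $L=\bigoplus_{j\ge1}L_j$ is graded with $X\subset L_1$, then $\gamma_L(N)=\sum_{j\le N}\dim L_j$.

\subsection{Divided powers}\label{SSdiv}
For $S\ge1$, the divided power algebra in a variable $t$ has a basis $t^{(i)}$, $0\le i<p^S$, and the product $t^{(i)}t^{(j)}=\binom{i+j}{i}t^{(i+j)}$. Here $t^{(i)}=0$ for $i$ outside this range. The map $\dd\colon t^{(i)}\mapsto t^{(i-1)}$ is a derivation. The elements $t^{(p^j)}$ have zero $p$th power, and if $i=\sum_j i_jp^j$ in base $p$, then $t^{(i)}$ is a nonzero multiple of $\prod_j(t^{(p^j)})^{i_j}$. See~\cite[\S2.1]{Strade}.

\section{Main result: Phoenix Lie algebras}

\subsection{Drosophila Lie algebras}
We recall the definitions of~\cite{Pe20}. A \emph{species} is a set of words $\Theta=\bigcup_{n\ge0}\Theta_n$, where $\Theta_0$ consists of three letters and
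$$
\Theta_{n+1}\subset\{ab\mid a,b\in\Theta_n,\ a\ne b\},\qquad |\Theta_{n+1}|\ge3 .
$$
The words in $\Theta_n$ are the \emph{flies} of \emph{generation} $n$. They have length $2^n$, so $|\Theta_n|\le 3^{2^n}$. The halves $a,b$ of a fly $ab$ are its \emph{parents}, and iterating we get its \emph{ancestors}.

Given a tuple $\bar S=(S_a\mid a\in\Theta)$ of positive integers, let $R$ be the tensor product of the divided power algebras in variables $t_a$ with parameters $S_a$. Its basis of \emph{monomials} consists of the finite products $\prod_a t_a^{(i_a)}$. Let $\dd_a$ be the derivation attached to $t_a$, and put $\tau_a=t_a^{(p^{S_a}-1)}$. The \emph{pivot elements} $v_a\in\Der R$ are defined by
\begin{equation}\label{pivot}
v_a=\dd_a+\sum_{b\,:\,ab\in\Theta_{n+1}}\tau_a\tau_b\,v_{ab},\qquad a\in\Theta_n .
\end{equation}
Iteration writes $v_a$ as a sum of terms $f\dd_d$, one for each fly $d$ that begins with $a$. Only finitely many of them act nontrivially on a given element of $R$. The \emph{drosophila Lie algebra} is $\LL(\Theta,\bar S)=\Lie_p(v_a\mid a\in\Theta_0)$.

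\subsection{The theorem}
\begin{Theorem}[Petrogradsky~\cite{Pe20}]\label{Tmain}
Put $\lambda=\log_2(p-\frac12)$, and let $q\in\N$, $\kappa>0$. For a suitable species $\Theta$ and tuple $\bar S$, the 3-generated restricted Lie algebra $\LL=\LL(\Theta,\bar S)$ satisfies the following for all $\epsilon,\delta>0$.
\begin{enumerate}
\item For infinitely many $N$,
$$\exp\Big(\frac{N}{(\ln N)^{\lambda+\epsilon}}\Big)\le\gamma_\LL(N)\le\exp\Big(\delta\frac{N}{(\ln N)^{\lambda}}\Big).$$
\item For infinitely many $N$,
$$N(\ln^{(q)}\!N)^{\kappa-\epsilon}\le\gamma_\LL(N)\le N(\ln^{(q)}\!N)^{\kappa+\epsilon}.$$
\item The growth of $\LL$ is intermediate, and for all sufficiently large $N$,
$$N(\ln^{(q)}\!N)^{\kappa-\epsilon}\le\gamma_\LL(N)\le\exp\Big(\delta\frac{N}{(\ln N)^{\lambda}}\Big).$$
\item The $p$-mapping of $\LL$ is nil.
\end{enumerate}
\end{Theorem}

\subsection{Remarks}
\begin{Remark}
The algebras and their grading, the alternation of wild and clover periods, and the restriction to a subspecies all come from~\cite{Pe20}. So does the use of balanced commutators in Section~\ref{Swild}. The commutator formulas~\eqref{lift} and~\eqref{string} are variants of formulas in~\cite{Pe17,Clover}.

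Lemmas~\ref{Llift} and~\ref{Lclover} adapt Bartholdi's notions of recurrent and regularly weakly branched Lie algebras~\cite{Bar} to a recursion that varies with the level. Section~\ref{Snil} compares degree with order of vanishing, a strategy developed in~\cite{ShZe,Bar,Pe17,Pe20}. Our filtration there plays the part of Bartholdi's bounded norm and of Petrogradsky's depletion.
\end{Remark}

\begin{Remark}
The savings over~\cite{Pe20,Clover} are the following.
\begin{enumerate}
\item Branching ideals replace the monomial basis of the clover algebras. They give one lower bound, valid in all degrees and through periods of both kinds.
\item In the wild periods we take one commutator for each subset of a generation. Linear independence is then immediate, and permuted commutators need not be analysed.
\item For nillity we evaluate derivations on the generators of $R$. This removes the completed algebras of derivations and the computations with their monomials.
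\item One count gives both upper bounds, with no division into wild and clover cases.
\item A greedy rule replaces the explicit tuples and the asymptotic analysis that goes with them.
\end{enumerate}
\end{Remark}

\subsection{Plan of the proof}
Section~\ref{Shybrid} introduces the species we use and two sequences $W_n$, $A_n$. Section~\ref{Snil} proves nillity. Sections~\ref{Sclover}--\ref{Supper} bound the growth. They show in particular that $\gamma_\LL(N)/N$ is at least $A_n/4$ for $2W_n\le N<2W_{n+1}$, and is $O(A_n)$ at $N=W_n$ during a clover period. In Section~\ref{Sphoenix} we make $A_n$ follow the function $(\ln^{(q)}W_n)^\kappa$.

\section{Hybrid species, weights, and recursion}\label{Shybrid}

\subsection{Wild and clover steps}
Let $\Theta_0=\{a_0,b_0,c_0\}$, and define words
$$a_{n+1}=a_nb_n,\qquad b_{n+1}=b_na_n,\qquad c_{n+1}=c_na_n .$$
\emph{Step $n$} of the construction chooses an integer $S_n$ and the generation $\Theta_{n+1}$ in one of two ways:
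\begin{itemize}
\item \emph{wild}: $S_n=1$ and $\Theta_{n+1}=\{ab\mid a,b\in\Theta_n,\ a\ne b\}$;
\item \emph{clover}: $S_n\ge1$ is arbitrary and $\Theta_{n+1}=\{a_{n+1},b_{n+1},c_{n+1}\}$.
\end{itemize}
In both cases $a_{n+1},b_{n+1},c_{n+1}\in\Theta_{n+1}$. We set $S_{a_n}=S_n$, and $S_a=1$ for the other flies of $\Theta_n$. Then
\begin{equation}\label{uniform}
(S_a,S_b)=(S_n,1)\ \text{ or }\ (1,S_n)\qquad\text{whenever } ab\in\Theta_{n+1}.
\end{equation}
Until Section~\ref{Sphoenix}, the sequence of steps is arbitrary and $\LL=\LL(\Theta,\bar S)$. Put
$$
W_n=\prod_{i<n}(p^{S_i}+p-1),\qquad A_n=\frac1{W_n}\prod_{i<n}p^{S_i+2}.
$$
For $S\ge1$ we have $(p^S+p-1)/p^{S+1}=1-(1-p^{-1})(1-p^{-S})\le\frac34$. Hence
\begin{equation}\label{WA}
3W_n\le W_{n+1}\le\tfrac34\,p^{S_n+1}W_n,\qquad 2A_n\le A_{n+1}\le p^2A_n .
\end{equation}

\subsection{Weights}
Grade $R$ by giving $t_a^{(i)}$, $a\in\Theta_n$, the \emph{weight} $iW_n$. An operator has \emph{degree} $N$ if it lowers weights by $N$. By~\eqref{uniform}, $\wt(\tau_a\tau_b)=W_{n+1}-W_n$ for $ab\in\Theta_{n+1}$. So~\eqref{pivot} shows that $v_a$ has degree $W_n$ for $a\in\Theta_n$. Thus
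$$\LL^{(n)}=\Lie_p(v_a\mid a\in\Theta_n)=\bigoplus\nolimits_N\LL^{(n)}_N$$
is graded, and its degrees are positive multiples of $W_n$. In particular $\LL=\LL^{(0)}$ has generators of degree 1.

\subsection{Recursion}
Let $R_{<n}$, $R_n$, $R_{\ge n}$ be the subalgebras of $R$ in the variables of generations $<n$, $n$, $\ge n$, respectively. Let $\mm\subset R$, $\mm_{<n}\subset R_{<n}$ and $\mm_n\subset R_n$ be the ideals spanned by the monomials other than $1$. The algebra $\LL^{(n)}$ acts on the second factor of $R=R_{<n}\otimes R_{\ge n}$ only. So $R_{<n}\LL^{(n)}\cong R_{<n}\otimes\LL^{(n)}$, with
$$[fg,f'g']=ff'[g,g'],\qquad (fg)^p=f^pg^p,\qquad f,f'\in R_{<n},\quad g,g'\in\LL^{(n)}.$$
Let $\DD_n$ be the span of the derivations
\begin{equation}\label{Dbasis}
f\dd_a^{p^j},\qquad a\in\Theta_i,\quad i<n,\quad 0\le j<S_a,\quad f\text{ a monomial of }R_{<i}.
\end{equation}
It acts faithfully on the first factor $R_{<n}$ and does not act on the second.

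\begin{Lemma}\label{Ldec}
$\LL\subset\DD_n\oplus R_{<n}\LL^{(n)}$ for all $n$.
\end{Lemma}
\begin{proof}
The space $\DD_n$ is closed under brackets, and $(f\dd_a^{p^j})^p=f^p\dd_a^{p^{j+1}}\in\DD_n$. Also $[D,fg]=D(f)g$ for $D\in\DD_n$, $f\in R_{<n}$, $g\in\LL^{(n)}$. So the right hand side is a restricted Lie algebra. Iterating~\eqref{pivot}, we write each generator of $\LL$ as
\begin{equation}\label{cut}
v=D+\sum_{d\in\Theta_n}f_d\,v_d,\qquad D\in\DD_n,
\end{equation}
where $f_d$ is either zero or a product of factors $\tau_a\tau_b$ with $ab\in\Theta_{i+1}$, one for each $i<n$.
\end{proof}

\begin{Lemma}\label{Lres}
Let $\Gamma\subset\Theta$ contain the parents of its elements, and let $R(\Gamma)$ be the subalgebra in the variables $t_a$, $a\in\Gamma$. Then $R(\Gamma)$ is invariant under all $v_a$. On $R(\Gamma)$ we have $v_a=0$ for $a\notin\Gamma$, and for $a\in\Gamma$ formula~\eqref{pivot} holds with the sum restricted to $ab\in\Gamma$.
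\end{Lemma}
\begin{proof}
In a term $f\dd_d$ of $v_a$, the fly $a$ is $d$ or an ancestor of $d$, and $f$ involves only ancestors of $d$. If $d\notin\Gamma$, the term vanishes on $R(\Gamma)$. If $d\in\Gamma$, then $a\in\Gamma$ and $f\in R(\Gamma)$.
\end{proof}

For $a\in\Theta_n$, $f\in R_n$ and homogeneous $g\in\LL^{(n+1)}$, formula~\eqref{pivot} gives
\begin{equation}\label{lead}
[v_a,fg]=\dd_a(f)\,g+\sum_b\tau_a\tau_bf\,[v_{ab},g]=\dd_a(f)\,g+\cdots .
\end{equation}
Here and below, the dots stand for terms of $R_n\otimes\LL^{(n+1)}$ whose second factors have larger degree than the displayed ones. By~\eqref{lead} itself, $\ad v_a$ sends such terms to such terms.

\begin{Lemma}\label{Llift}
For each $g\in\LL^{(n+1)}_N$ there is $\bar g\in\LL^{(n)}_N$ with $\bar g\in g+\mm_n\LL^{(n+1)}$. Consequently $\dim\LL_N\ge\dim\LL^{(n)}_N$ for all $n$ and $N$.
\end{Lemma}
\begin{proof}
Reduction of coefficients modulo $\mm_n$ is a degree preserving homomorphism of restricted Lie algebras $\LL^{(n)}\cap R_n\LL^{(n+1)}\to\LL^{(n+1)}$. We must show that it is onto. Let $ab\in\Theta_{n+1}$. With the convention $v_{ba}=0$ if $ba\notin\Theta$, we have
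$$[v_b,v_a]=\tau_a\dd_b(\tau_b)\,v_{ab}-\dd_a(\tau_a)\tau_b\,v_{ba}+\cdots .$$
Since $\dd_a^{p^{S_a}}=0$, rule~\eqref{lead} yields
\begin{equation}\label{lift}
(\ad v_a)^{p^{S_a}-1}(\ad v_b)^{p^{S_b}-2}[v_b,v_a]=v_{ab}+\cdots .
\end{equation}
This element is homogeneous, so the omitted terms have coefficients of positive weight. Hence it is mapped to the generator $v_{ab}$.
\end{proof}

\section{Nillity}\label{Snil}

\begin{Theorem}\label{Tnil}
Every element of $\LL$ is a nilpotent operator.
\end{Theorem}
\begin{proof}
The algebra $R$ is generated by the elements $y=t_d^{(p^j)}$, where $d\in\Theta_n$, $n\ge0$, and $0\le j<S_d$. Put $\hgt(y)=j+\sum_{i<n}(S_i+1)$. By~\eqref{WA},
\begin{equation}\label{height}
\wt(y)=p^jW_n\le(3/4)^n\,p^{\hgt(y)} .
\end{equation}
Set $\mm^r=R$ for $r\le0$. For an integer $C\ge 0$ let
$$\VV_C=\{w\in\Der R\mid w(y)\in\mm^{(p-1)(\hgt(y)-C)}\text{ for all }y\}.$$
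Every derivation maps $\mm^r$ into $\mm^{r-1}$. Hence $w,w'\in\VV_C$ implies $[w,w']\in\VV_{C+1}$ and $w^p\in\VV_{C+1}$.

For a generator $v$ of $\LL$, formula~\eqref{cut} gives $v(y)=f_d\,t_d^{(p^j-1)}$. By Subsection~\ref{SSdiv}, $t_a^{(p^s-1)}\in\mm^{(p-1)s}$ for all $a$ and $s\le S_a$. Together with~\eqref{uniform}, this shows that $v\in\VV_0$. Therefore any given $w\in\LL$ lies in some $\VV_C$, and then $w^{p^k}\in\VV_{C+k}$ for all $k$.

Suppose that $w^{p^k}(y)\notin\mm$. Then $\hgt(y)\le C+k$. Also $\wt(y)\ge p^k$, because all homogeneous components of $w^{p^k}$ have degree at least $p^k$. Now~\eqref{height} gives $(4/3)^n\le p^C$. This confines $y$ to a finite set independent of $k$, so $\wt(y)\ge p^k$ is impossible for large $k$. Replacing $w$ by such a power $w^{p^k}$, we may assume that $w(R)\subset\mm$.

Choose $n$ with $W_n$ larger than the degrees of all components of $w$. Write $w=D+u$ with $D\in\DD_n$ and $u\in R_{<n}\LL^{(n)}$. A term $1\otimes g$ of $u$ would have degree at least $W_n$, so $u\in\mm_{<n}\LL^{(n)}$. On the finite dimensional algebra $R_{<n}$ the derivation $D$ agrees with $w$. Hence it preserves $\mm_{<n}$ and lowers weights, and $D^s=0$ for some $s$.

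Put $I_r=\mm_{<n}^r\otimes R_{\ge n}$. Then $D(I_r)\subset I_r$ and $u(I_r)\subset I_{r+1}$, so $w^s(I_r)\subset I_{r+1}$. Since $I_0=R$ and $I_r=0$ for large $r$, the operator $w$ is nilpotent.
\end{proof}

\section{Clover flies: the quasi-linear lower bound}\label{Sclover}

\begin{Lemma}\label{Lclover}
If $2W_n\le N<2W_{n+1}$, then $\gamma_\LL(N)\ge A_nN/4$.
\end{Lemma}
\begin{proof}
Apply Lemma~\ref{Lres} to $\Gamma=\{a_i,b_i,c_i\mid i\ge0\}$. It maps $\LL$ onto the algebra that has the same numbers $S_i$ and only clover steps, generators going to generators. So we may assume that all steps are clover.

Fix $i$, and write $X,Y,Z$ for $\tau_{a_i},\tau_{b_i},\tau_{c_i}$. Then
$$v_{a_i}=\dd_{a_i}+XY\,v_{a_{i+1}},\qquad v_{c_i}=\dd_{c_i}+XZ\,v_{c_{i+1}} .$$
Since $X$ annihilates every positive divided power of $t_{a_i}$, induction on $k$ gives
\begin{equation}\label{string}
(\ad v_{a_i})^k\,v_{c_i}=
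\begin{cases}
\dd_{a_i}^k(X)\,Z\,v_{c_{i+1}}, & 1\le k<p^{S_i},\\
XYZ\,[v_{a_{i+1}},v_{c_{i+1}}], & k=p^{S_i}.
\end{cases}
\end{equation}
All these elements are nonzero; for the last one, use the case $k=1$ with $i+1$ in place of $i$.

Let $J_i$ be the Lie ideal of $\LL^{(i)}$ generated by $[v_{a_i},v_{c_i}]$. It is graded and contains the elements~\eqref{string}. We claim that
$$XYZ\,J_{i+1}\subset J_i .$$
Indeed, $XYZ[v_{a_{i+1}},v_{c_{i+1}}]\in J_i$ by~\eqref{string}. Suppose that $XYZh\in J_i$ with $h\in J_{i+1}$, and let $g\in\LL^{(i+1)}$ be homogeneous. Take $\bar g$ from Lemma~\ref{Llift}. As $\mm_iXYZ=0$, we get $XYZ[g,h]=[\bar g,XYZh]\in J_i$. This proves the claim.

Let $e_i$ be the dimension of the part of $J_i$ of degree at most $N$. Let $h$ run over a homogeneous basis of the corresponding part of $J_{i+1}$, and let $0\le\xi<p^{S_i}$, $0\le\eta,\zeta<p$. By the claim and~\eqref{lead}, $J_i$ contains the elements
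$$
(\ad v_{a_i})^{\xi}(\ad v_{b_i})^{\eta}(\ad v_{c_i})^{\zeta}(XYZh)
=\dd_{a_i}^{\xi}(X)\,\dd_{b_i}^{\eta}(Y)\,\dd_{c_i}^{\zeta}(Z)\,h+\cdots .
$$
They are homogeneous of degree at most $\deg h\le N$. Their displayed terms are linearly independent, hence so are the elements themselves. Thus $e_i\ge p^{S_i+2}e_{i+1}$ for all $i$, and
$$\gamma_\LL(N)\ge e_0\ge A_nW_n\,e_n .$$

For $i=n$ the elements~\eqref{string} have the distinct degrees $(k+1)W_n$. So $e_n\ge\min\{\lfloor N/W_n\rfloor-1,\ p^{S_n}\}$. The first number is at least $N/(3W_n)$, because $N\ge2W_n$. The second is at least $W_{n+1}/(2W_n)>N/(4W_n)$. Hence $e_n\ge N/(4W_n)$.
\end{proof}

\section{Wild flies: the fast lower bound}\label{Swild}

\begin{Lemma}\label{Lwild}
If the steps $n,\dots,n+k-1$ are wild, then $\gamma_\LL(2^kW_n)\ge\binom{|\Theta_n|}{2^k}$.
\end{Lemma}
\begin{proof}
For flies of generation at least $n$, define commutators by $g_a=v_a$ for $a\in\Theta_n$ and $g_{ab}=[g_b,g_a]$. Given a $2^k$-element subset $B\subset\Theta_n$, concatenate its elements in some order. As the steps are wild, the result is a fly $d=d(B)\in\Theta_{n+k}$, and $g_d\in\LL^{(n)}$ has degree $2^kW_n$. By Lemma~\ref{Llift}, it suffices to show that the elements $g_{d(B)}$ are linearly independent.

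Fix $B$, let $\Gamma$ consist of $d=d(B)$ and its ancestors, and restrict all operators to $R(\Gamma)$ by Lemma~\ref{Lres}. Any other subset $B'$ contains a fly outside $\Gamma$, so $g_{d(B')}$ becomes zero. It remains to check that $g_d$ does not.

The blocks of $d$ are distinct, so the flies of $\Gamma$ of generation at least $n$ form a binary tree. For such a fly $ab$ of generation greater than $n$, we therefore have on $R(\Gamma)$
$$v_a=\dd_a+\tau_a\tau_bv_{ab},\qquad v_b=\dd_b,\qquad [v_b,v_a]=\tau_a\dd_b(\tau_b)\,v_{ab}.$$
Induction along the tree gives $g_e=f_ev_e$, where $f_e=1$ for $e\in B$ and $f_{ab}=f_af_b\tau_a\dd_b(\tau_b)$. Here $f_e$ involves only ancestors of $e$ in the tree. So the four factors involve disjoint sets of variables, and every $f_e$ is a monomial. Thus $g_d(t_d^{(1)})=f_d\ne0$.
\end{proof}

\begin{Corollary}\label{Cwild}
Let the steps $m,\dots,m+j+2^j$ be wild. Put $M=2^{2^j}$ and $N=MW_{m+j+1}$. Then
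$$\gamma_\LL(N)\ge\exp\Big(\frac{N}{C(\ln N)^\lambda}\Big),\qquad\text{where } C=\frac{(2p-1)W_m}{(\ln2)^{1+\lambda}} .$$
\end{Corollary}
\begin{proof}
A wild step gives $|\Theta_{i+1}|=|\Theta_i|(|\Theta_i|-1)$. Starting from $|\Theta_m|\ge3$, induction yields $|\Theta_{m+i}|\ge2^{2^i}+1$ for $i\le j+1$. So $|\Theta_{m+j+1}|\ge M^2$, and Lemma~\ref{Lwild} with $n=m+j+1$, $k=2^j$ gives $\gamma_\LL(N)\ge\binom{M^2}{M}\ge M^M$.

Since $2p-1=2^{1+\lambda}$, we have $N=MW_m(2p-1)^{j+1}=CM(\ln M)^{1+\lambda}$. As $M\le N$ and $\lambda>0$, it follows that $M\ln M\ge N/(C(\ln N)^\lambda)$.
\end{proof}

\section{Upper bounds on the growth}\label{Supper}

\begin{Lemma}\label{Lupper}
Let $n,N\ge1$. Put $\theta=\max_{i\le n}|\Theta_i|$ and $E=\theta^{N/W_n+2\theta+1}$. Then
$$
\gamma_\LL(N)\le E\dim R_{<n},\qquad\quad \dim\LL_N\le E\,p^{-S_{n-1}}\dim R_{<n}.
$$
\end{Lemma}
\begin{proof}
The space in Lemma~\ref{Ldec} has a homogeneous basis consisting of the elements~\eqref{Dbasis} and the products $fg$. Here $f$ is a monomial of $R_{<n}$, and $g$ runs over a homogeneous basis of $\LL^{(n)}$.

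By~\eqref{WA}, $\wt f\le\theta\sum_{i<n}W_{i+1}\le2\theta W_n$. So if $fg$ has degree at most $N$, then $\deg g=kW_n$ with $k\le N/W_n+2\theta$. The component $\LL^{(n)}_{kW_n}$ lies in the span of the associative words of length $k$ in at most $\theta$ generators. As $\theta\ge3$, this leaves at most $\sum_k\theta^k\le E/2$ choices for $g$.

The map $f\dd_a^{p^j}\mapsto ft_a^{(p^j)}$ is injective on the elements~\eqref{Dbasis}, so $\dim\DD_n\le\dim R_{<n}$. The first bound follows.

Now count the basis elements of degree exactly $N$. Let $t=t_{a_{n-1}}$, and let $\rho=p^{-S_{n-1}}\dim R_{<n}$ be the number of monomials of $R_{<n}$ not involving $t$. In a product $fg$, the element $g$ determines the weight of $f$. So the exponent of $t$ in $f$ is determined by the other exponents, and there are at most $\rho E/2$ such products. In an element~\eqref{Dbasis}, the pair $(f,a)$ determines $j$. This pair can be read off from the monomial $ft_a^{(1)}$, in which $t$ has exponent $0$ or $1$. So there are at most $2\rho$ such elements. Finally, $E/2+2\le E$.
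\end{proof}

\begin{Corollary}\label{Cupper}
If $S_i\ge2$ for infinitely many $i$, then $\ln\gamma_\LL(N)=o\big(N/(\ln N)^\lambda\big)$.
\end{Corollary}
\begin{proof}
For large $N$, let $n$ be least with $W_n\ge(\ln N)^{1+\lambda}$. Then $n\to\infty$ with $N$. By the hypothesis,
$$(2^{n-1})^{1+\lambda}=(2p-1)^{n-1}=o(W_{n-1})=o\big((\ln N)^{1+\lambda}\big).$$
Thus $2^n=o(\ln N)$. In Lemma~\ref{Lupper} we have $\theta\le3^{2^n}$, so $\ln\theta=o(\ln N)$ and $\theta=N^{o(1)}$. Therefore
$$
\ln E\le\Big(\frac N{(\ln N)^{1+\lambda}}+N^{o(1)}\Big)\,o(\ln N)=o\Big(\frac N{(\ln N)^\lambda}\Big).
$$
Moreover, $p^{-S_{n-1}}\dim R_{<n}\le W_{n-1}\,p^{n\theta}\le\exp(N^{o(1)})$. So the second bound of the lemma gives $\dim\LL_N\le\exp\big(o(N/(\ln N)^\lambda)\big)$. Now sum over the degrees up to $N$, using that $x/(\ln x)^\lambda$ is eventually increasing.
\end{proof}

\section{Phoenix Lie algebras: choice of the steps}\label{Sphoenix}

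\begin{proof}[Proof of Theorem~\ref{Tmain}]
Put $F(x)=\big(\ln^{(q)}(x_0x)/\ln^{(q)}x_0\big)^\kappa$ for $x\ge1$. If the constant $x_0$ is large enough, then
\begin{equation}\label{F}
F\text{ is increasing and unbounded},\qquad F(1)=1,\qquad F(p^3x)\le2F(x).
\end{equation}
The ratio $F(x)/(\ln^{(q)}x)^\kappa$ has a finite positive limit as $x\to\infty$.

\smallskip
\emph{The greedy rule.} Call $S\ge1$ \emph{allowed} at step $n$ if
$$F\big((p^S+p-1)W_n\big)\le2A_n .$$
Only finitely many values are allowed. If $F(W_n)\le A_n$, then $S=1$ and $S=2$ are allowed by~\eqref{F}, since $p^2+p-1\le p^3$. An allowed choice of $S_n$ gives
\begin{equation}\label{inv}
F(W_{n+1})\le2A_n\le A_{n+1}.
\end{equation}
We start from $F(W_0)=A_0=1$. At wild steps $S_n=1$, and \emph{at each clover step we take the largest allowed $S_n$}. By induction, \eqref{inv} holds for all $n$, and $S_n\ge2$ at every clover step.

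At a clover step the value $S_n+1$ is not allowed, so $2A_n<F(pW_{n+1})\le2F(W_{n+1})$. With~\eqref{WA}, this gives
\begin{equation}\label{tight}
A_{n+1}\le p^2F(W_{n+1})\qquad\text{if step $n$ is clover}.
\end{equation}

\emph{The periods.} For $r=1,2,\dots$ in turn, we perform a period of wild steps and then a period of clover steps. Each estimate below depends only on the steps made so far, so it holds however the construction is continued.

Let the $r$th wild period start at step $m$. The constant $C$ in Corollary~\ref{Cwild} does not depend on $j$. So a long enough period produces an integer $N\ge r$ with
\begin{equation}\label{fast}
\gamma_\LL(N)\ge\exp\big(N/(\ln N)^{\lambda+1/r}\big).
\end{equation}

Let the $r$th clover period consist of the steps $m,\dots,n-1$, with a new value of $m$. Then $|\Theta_i|=3$ for $m<i\le n$. Hence neither the number $\theta$ in Lemma~\ref{Lupper} nor the ratio
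$$\frac{\dim R_{<n}}{A_nW_n}=\prod_{i\le m}p^{|\Theta_i|-3}$$
depends on $n>m$. The first bound of that lemma and~\eqref{tight} give $\gamma_\LL(W_n)\le C'W_nF(W_n)$, with $C'$ independent of $n$. So a long enough period produces an integer $N=W_n\ge r$ with
\begin{equation}\label{slow}
\gamma_\LL(N)\le N(\ln^{(q)}\!N)^{\kappa+1/r}.
\end{equation}

\emph{The resulting algebra.} Given $N\ge2$, choose $n$ with $2W_n\le N<2W_{n+1}$. By~\eqref{F} and~\eqref{inv}, $F(N)\le2F(W_{n+1})\le4A_n$. Lemma~\ref{Lclover} now gives
\begin{equation}\label{total}
\gamma_\LL(N)\ge NF(N)/16,\qquad N\ge2 .
\end{equation}
This implies the lower bound in iii). The upper bound in iii) is Corollary~\ref{Cupper}, which applies because there are infinitely many clover steps. Combining these two bounds with~\eqref{fast} and~\eqref{slow} for all $r>1/\epsilon$, we obtain i) and ii). The growth is subexponential by the upper bound, and it is not polynomially bounded by~\eqref{fast}. So it is intermediate. Claim iv) is Theorem~\ref{Tnil}.
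\end{proof}

\begin{Remark}
Iterated logarithms play no special role. For any function $F$ satisfying~\eqref{F}, however slowly it grows, the same construction gives a drosophila Lie algebra with properties i) and iv) and the upper bound in iii). This algebra satisfies~\eqref{total}, and for each $\epsilon>0$ it satisfies $\gamma_\LL(N)\le NF(N)^{1+\epsilon}$ for infinitely many $N$.
\end{Remark}

\end{document}
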